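\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}{Proposition}[section]
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbf{E}}
\newcommand\Prob{\mathbf{P}}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title[Proximal stability and the mean value property]{Proximal stability and the mean value property of Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Martin-Baillon's theorem that a holomorphic family of strongly irreducible and proximal representations $\Gamma\to\mathrm{SL}(d+1,\C)$ is proximally stable exactly when its two extreme Lyapunov exponents are pluriharmonic. The proof also shows that either exponent suffices.
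\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In several parts of holomorphic dynamics, the bifurcations of a family can be read from a single function of the parameter, the \emph{Lyapunov exponent}. For rational maps this is expressed by the bifurcation current of DeMarco \cite{DeM}, and for endomorphisms of projective spaces it is a theorem of Berteloot, Bianchi and Dupont \cite{BBD}. For groups of M\"obius transformations, Deroin and Dujardin \cite{DD} attached an exponent to a random walk on the group. They showed that it is pluriharmonic exactly where the family is stable in the sense of Sullivan \cite{Sul}.

Martin-Baillon \cite{MB} obtained the corresponding theorem for representations $\rho_\lambda:\Gamma\to\mathrm{SL}(d+1,\C)$. He called a family \emph{proximally stable} when the set of elements with proximal image does not depend on $\lambda$, and characterized this property by the pluriharmonicity of the largest and smallest exponents.

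The difficulty in such a statement is that an exponent describes long typical products, whereas stability concerns every element of the group. In both \cite{DD} and \cite{MB}, the passage from one to the other is made by constructing equivariant maps from the Poisson boundary to projective space which depend holomorphically on the parameter. In higher rank, one must then prove that the resulting holomorphic curves form a normal family.

The purpose of this article is to make the passage by counting. Fix a small disk in the parameter space. Let $m(\gamma)\ge0$ be the mean of $\log\norm{\rho_\lambda(\gamma)}$ on the boundary circle, minus its value at the center. If the top exponent is pluriharmonic, a classical estimate shows that $m$ has bounded expectation along the random walk. The same estimate shows that the expectation becomes $m(\gamma)+O(1)$ if we require the walk to spell $\gamma$ at a given place. But a long random word already spells $\gamma$ at many places, so $m(\gamma)$ is bounded independently of $\gamma$. Applying this to the powers of an element, we find that, under the assumptions of \cite{MB},
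\begin{center}
\emph{if the top Lyapunov exponent is pluriharmonic, then so is\\ the logarithm of the spectral radius of every element.}
\end{center}
Proximal stability then follows from the maximum principle. Section~\ref{sec:results} contains the precise statement, and Section~\ref{sub:comp} explains which ideas come from earlier work.

\section{Preliminaries}

Throughout, $\Gamma$ is a finitely generated group with a word length $\abs{\cdot}$. We put $V=\C^{d+1}$ with $d\ge1$, and $G=\mathrm{SL}(V)$.

\subsection{Linear algebra}

We use the standard Hermitian norms on $V$ and its exterior powers, and the associated operator norms. The spectral radius of $A$ is denoted by $r(A)$. An element $A\in G$ is \emph{proximal} if one of its eigenvalues is simple and exceeds all the others in modulus, that is, if
\[
r(\wedge^2A)<r(A)^2 .
\]
A representation $\rho:\Gamma\to G$ is \emph{proximal} if the closure of $\C\cdot\rho(\Gamma)$ contains an operator of rank one. It is \emph{strongly irreducible} if it preserves no finite union of nonzero proper subspaces.

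We need two consequences of the singular value decomposition of $A\in G$. First, $A/\norm A$ lies at distance $\norm{\wedge^2A}/\norm A^2$ from an operator of rank one and norm one. Second, there is a unit vector $u$ such that $\norm{Av}\ge\norm A\,\abs{\langle v,u\rangle}$ for all $v$. Since $\log\abs{\langle v,u\rangle}$ is integrable for the uniform probability $dv$ on the unit sphere, this gives
\begin{equation}\label{eq:sphere}
\int_{\norm v=1}\log\norm{Av}\,dv=\log\norm A+O(1),
\end{equation}
with a constant depending only on $d$.

\subsection{Random walks and their exponents}

Let $\mu$ be a probability on $\Gamma$. As in \cite{MB}, we assume that its support generates $\Gamma$ as a semigroup, and that $\int e^{\tau\abs\gamma}\,d\mu(\gamma)<\infty$ for some $\tau>0$. Let $\gamma_1,\gamma_2,\dots$ be independent with law $\mu$. The product $\gamma^{(n)}=\gamma_n\cdots\gamma_1$ has law $\mu^n$, where $\mu^0$ is the Dirac mass at the identity $e$. By the triangle inequality,
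\begin{equation}\label{eq:L2}
\E\,\abs{\gamma^{(n)}}^2=O(n^2).
\end{equation}

Given a representation $\rho$, we write $M_n=\rho(\gamma^{(n)})$. The Lyapunov exponents $\chi_1\ge\dots\ge\chi_{d+1}$ are defined by
\[
\chi_1+\dots+\chi_i=\lim_{n\to\infty}\frac1n\,\E\log\norm{\wedge^iM_n}.
\]
The reversed measure $\check\mu(\gamma)=\mu(\gamma^{-1})$ satisfies the same assumptions as $\mu$. The top exponent of $\rho$ for $\check\mu$ is $-\chi_{d+1}$, because $\norm{A^{-1}}=\norm{\wedge^dA}$ for $A\in G$.

The proof of the main theorem uses only the following three facts from the theory of random matrix products.

\begin{theorem}\label{th:classical}
Let $\rho:\Gamma\to G$ be a representation.
\begin{enumerate}
\item[(a)] \textup{(Furstenberg--Kesten \cite{FKe}.)} Almost surely, $\frac1n\log\norm{\wedge^iM_n}$ tends to $\chi_1+\dots+\chi_i$.
\item[(b)] \textup{(Furstenberg \cite{Fur}; see \cite[Th.~4.28]{BQ}.)} If $\rho$ is irreducible, then $\frac1n\E\log\norm{M_nv}$ tends to $\chi_1$, uniformly over unit vectors $v$.
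\item[(c)] \textup{(Guivarc'h--Raugi \cite{GR}; see \cite[Ch.~10]{BQ}.)} If $\rho$ is strongly irreducible and proximal, then $\chi_1>\chi_2$.
\end{enumerate}
\end{theorem}

\subsection{Plurisubharmonic functions}

Let $\Lambda$ be a connected complex manifold. We refer to \cite[Ch.~I]{Dem} for the following facts. By the maximum principle, a nonpositive plurisubharmonic function on $\Lambda$ which is negative at one point is negative everywhere. A pointwise limit of locally uniformly bounded pluriharmonic functions is pluriharmonic. A continuous function on a coordinate domain is pluriharmonic if and only if it has the mean value property on every closed complex affine disk in that domain.

If $A(\lambda)$ is an invertible matrix depending holomorphically on $\lambda$, then $\log\norm{A}$ and $\log r(A)$ are continuous and plurisubharmonic. The second function inherits plurisubharmonicity from the first, being the decreasing limit of $2^{-k}\log\norm{A^{2^k}}$.

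\subsection{Holomorphic families}

Let $(\rho_\lambda)_{\lambda\in\Lambda}$ be representations $\Gamma\to G$ such that each map $\lambda\mapsto\rho_\lambda(\gamma)$ is holomorphic. On every relatively compact subset of $\Lambda$ there is a constant $K$ such that
\begin{equation}\label{eq:K}
0\le\log r(\rho_\lambda(\gamma))\le\log\norm{\rho_\lambda(\gamma)}\le K\abs\gamma
\qquad(\gamma\in\Gamma).
\end{equation}
The matrices $M_n$ and the exponents $\chi_i$ are now functions of $\lambda$.

\begin{definition}[\cite{MB}]
The family is \emph{proximally stable} if the set of $\gamma\in\Gamma$ for which $\rho_\lambda(\gamma)$ is proximal is the same for all $\lambda\in\Lambda$.
\end{definition}

The \emph{bifurcation locus} is the set of parameters having no neighborhood over which the family is proximally stable.

\section{Results}\label{sec:results}

Our standing assumption is that of \cite{MB}:
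\begin{center}
\emph{every $\rho_\lambda$ is strongly irreducible and proximal.}
\end{center}

\begin{theorem}\label{th:main}
Under the standing assumption, the following are equivalent.
\begin{enumerate}
\item[(i)] The exponent $\chi_1$ is pluriharmonic on $\Lambda$.
\item[(ii)] The exponent $\chi_{d+1}$ is pluriharmonic on $\Lambda$.
\item[(iii)] For every $\gamma\in\Gamma$, the function $\lambda\mapsto\log r(\rho_\lambda(\gamma))$ is pluriharmonic on $\Lambda$.
\item[(iv)] The family $(\rho_\lambda)$ is proximally stable.
\end{enumerate}
\end{theorem}

The main theorem of \cite{MB} says that (iv) is equivalent to the conjunction of (i) and (ii). The equivalence with (i) alone is deduced there for symmetric $\mu$. Applying Theorem~\ref{th:main} to connected open subsets of $\Lambda$ gives its local form.

\begin{corollary}
Under the standing assumption, the positive currents $dd^c\chi_1$ and $-dd^c\chi_{d+1}$, and hence their sum $T_{bif}$, all have the bifurcation locus as their support.
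\end{corollary}

\begin{Remark}
In \cite{MB} the current $T_{bif}$ is written $dd^c(\chi_1+\chi_{d+1})$. We read this with a minus sign, since $\chi_1+\chi_{d+1}$ vanishes identically when $\mu$ is symmetric.
\end{Remark}

\subsection{On the standing assumption}

According to \cite[\S3.1]{MB}, one strongly irreducible and proximal parameter is enough to deduce stability from pluriharmonicity. We recover this refinement in Section~\ref{sub:one}, where we show that all of Theorem~\ref{th:main} holds under that weaker assumption.

\subsection{Plan of the proof}

It suffices to prove (iv)$\Rightarrow$(i)$\Rightarrow$(iii)$\Rightarrow$(iv). Indeed, (iv) does not involve $\mu$, and (ii) is statement (i) for $\check\mu$.

Section~\ref{sec:easy} proves (iv)$\Rightarrow$(i), and Section~\ref{sub:reduction} proves (iii)$\Rightarrow$(iv). The main implication, (i)$\Rightarrow$(iii), is proved in Section~\ref{sub:conclusion}. It combines an estimate on the growth of norms (Section~\ref{sub:growth}) with a counting lemma (Section~\ref{sub:counting}).

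\subsection{Comparison with earlier proofs}\label{sub:comp}

The proof in \cite{MB}, the only earlier one we know in arbitrary rank, starts from the estimate $\E\log\norm{M_nv}=n\chi_1+O(1)$. Following \cite[Prop.~3.8]{DD}, it derives this from Le Page's theorem on the transition operator \cite{LP}. We start from the same estimate, in a two-sided form, and prove it in full by Le Page's contraction argument. Our use of the maximum principle also has its source in \cite[\S\S5.1, 5.6]{MB}.

Between these two points, \cite{MB} bounds the volumes of random graphs and applies Bishop's compactness theorem to construct holomorphic boundary maps. It then uses Kaimanovich's double ergodicity theorem \cite{Kai} to exclude intersections, proves normality by a theorem on holomorphic curves omitting hyperplanes, and studies the action of $\Gamma$ on the resulting compact space of curves. All these steps are replaced here by Lemma~\ref{lem:counting}, whose proof needs only a tail bound for the binomial law. The geometric construction does yield more: it is used in \cite[\S6]{MB} to propagate faithfulness, discreteness and the Anosov property, which we do not discuss.

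Lemma~\ref{lem:counting} is related to the fact that bounded functions on a group which are harmonic on both sides are constant; see \cite{Kai,BH} for this circle of ideas. Its proof weights a word by the number of occurrences of a letter. This is the usual way of differentiating an expectation with respect to the law of the letters, as in the Margulis--Russo formula or in Mathieu's work on entropy and drift \cite{Mat}.

For the converse we approximate $\chi_1$ by spectral radii, as in \cite{MB}. Lemma~\ref{lem:radius} is a weak form of known laws of large numbers \cite{Gui,AS}, and the device of cutting the walk into two independent halves appears in \cite{AS}. We include a short proof.

\section{Stability implies pluriharmonicity}\label{sec:easy}

We begin with a statement about a single representation.

\begin{lemma}\label{lem:radius}
If $\chi_1>\chi_2$, then $\frac1{2n}\log r(M_{2n})\to\chi_1$ in probability, and $M_{2n}$ is proximal with probability tending to $1$.
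\end{lemma}

\begin{proof}
Here $o(n)$ denotes a random variable whose quotient by $n$ tends to $0$ in probability. Write $M_{2n}=AB$, where $A$ and $B$ are independent copies of $M_n$, and put $\hat A=A/\norm A$ and $\hat B=B/\norm B$. The products $AB$ and $BA$ have the same law, so Theorem~\ref{th:classical}(a) gives
\[
\norm{\hat A\hat B}=e^{o(n)},\qquad\norm{\hat B\hat A}=e^{o(n)}.
\]
It also shows that $\hat A$ and $\hat B$ are within $e^{-n(\chi_1-\chi_2)+o(n)}$ of operators $P$ and $Q$ of rank one and norm one. Writing $P=ab^*$ and $Q=uv^*$ with unit vectors, we see that $\abs{\tr PQ}=\abs{b^*u}\,\abs{v^*a}=\norm{PQ}\,\norm{QP}$. Therefore
\[
\abs{\tr\hat A\hat B}=\norm{\hat A\hat B}\,\norm{\hat B\hat A}+O\bigl(e^{-n(\chi_1-\chi_2)+o(n)}\bigr).
\]
Since $\abs{\tr\hat A\hat B}/(d+1)\le r(\hat A\hat B)\le1$, we get $r(\hat A\hat B)=e^{o(n)}$, that is, $r(M_{2n})=e^{2n\chi_1+o(n)}$. Finally $r(\wedge^2M_{2n})\le\norm{\wedge^2M_{2n}}=e^{2n(\chi_1+\chi_2)+o(n)}$, which is less than $r(M_{2n})^2$ with probability tending to $1$.
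\end{proof}

\begin{proof}[Proof of \textup{(iv)$\Rightarrow$(i)}]
Let $\Pi\subset\Gamma$ be the set of elements with proximal image. For $\gamma\in\Pi$, the dominant eigenvalue of $\rho_\lambda(\gamma)$ is simple and nonzero for all $\lambda$. It is therefore holomorphic, and $\log r(\rho_\lambda(\gamma))$ is pluriharmonic. By \eqref{eq:K}, the series
\[
u_n(\lambda)=\frac1{2n}\sum_{\gamma\in\Pi}\mu^{2n}(\gamma)\log r(\rho_\lambda(\gamma))
\]
converge locally uniformly and define a locally uniformly bounded sequence of pluriharmonic functions. At each $\lambda$, Lemma~\ref{lem:radius} applies by Theorem~\ref{th:classical}(c), and the variables $\frac1{2n}\log r(M_{2n})$ are bounded in $L^2$ by \eqref{eq:L2} and \eqref{eq:K}. Hence $u_n(\lambda)\to\chi_1(\lambda)$, and $\chi_1$ is pluriharmonic.
\end{proof}

\section{Pluriharmonicity implies stability}

\subsection{Reduction to spectral radii}\label{sub:reduction}

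\begin{proof}[Proof of \textup{(iii)$\Rightarrow$(iv)}]
Fix $\gamma\in\Gamma$. By (iii), the nonpositive function
\[
\lambda\mapsto\log r(\wedge^2\rho_\lambda(\gamma))-2\log r(\rho_\lambda(\gamma))
\]
is plurisubharmonic. It is negative exactly where $\rho_\lambda(\gamma)$ is proximal. By the maximum principle, this happens everywhere or nowhere.
\end{proof}

\subsection{Growth of norms up to a bounded error}\label{sub:growth}

The next estimate uses only the continuity of the family.

\begin{propo}\label{prop:growth}
Suppose that $\rho_{\lambda_0}$ is irreducible and $\chi_1(\lambda_0)>\chi_2(\lambda_0)$. Then $\lambda_0$ has a neighborhood $U$ such that
\[
\iint\log\norm{\rho_\lambda(a\gamma b)}\,d\mu^j(a)\,d\mu^k(b)
=\log\norm{\rho_\lambda(\gamma)}+(j+k)\chi_1(\lambda)+O(1),
\]
uniformly in $\lambda\in U$, $\gamma\in\Gamma$ and $j,k\ge0$.
\end{propo}

\begin{proof}
\emph{First step: directions contract.} Let $\delta(v,w)=\norm{v\wedge w}/(\norm v\norm w)\le1$ be the sine of the angle between two lines. For unit vectors $v,w$ and $q\ge1$, we have $\delta(M_qv,M_qw)\le e^Z\delta(v,w)$, where
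\[
Z=\log\norm{\wedge^2M_q}-\log\norm{M_qv}-\log\norm{M_qw}.
\]
At $\lambda_0$, Theorem~\ref{th:classical}(b) shows that $\frac1q\E Z\to\chi_2-\chi_1<0$ uniformly in $v,w$. Fix $q$ such that $\E Z\le-2$ at $\lambda_0$ for all $v,w$. Near $\lambda_0$ we have $\abs Z\le4K\abs{\gamma^{(q)}}$, by \eqref{eq:K} applied to $\gamma^{(q)}$ and its inverse. Thus $\E Z$ is continuous in $(\lambda,v,w)$. By compactness of the sphere, $\E Z\le-1$ for all $v,w$ and all $\lambda$ in a relatively compact neighborhood $U$ of $\lambda_0$. All constants below are uniform on $U$.

The inequality $e^t\le1+t+t^2e^{\abs t}$ and the exponential moment give $\E e^{\alpha Z}\le1-\alpha+O(\alpha^2)$ as $\alpha\to0^+$. Fix $\alpha\in(0,1)$ so small that $\E e^{\alpha Z}\le1-\alpha/2$ and $2K\alpha\le\tau$. Conditioning on successive blocks of $q$ steps, we obtain
\begin{equation}\label{eq:contraction}
\E\,\delta(M_nv,M_nw)^\alpha\le(1-\alpha/2)^{\lfloor n/q\rfloor}.
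\end{equation}

\emph{Second step: all vectors grow alike.} Put $\varphi(v)=\E\log(\norm{M_1v}/\norm v)$, which depends only on the line of $v$. Any two lines have unit representatives with $\langle v,w\rangle\ge0$, and then $\norm{v-w}\le2\delta(v,w)$. As $\log(1+t)\le t^\alpha/\alpha$ for $t\ge0$,
\[
\log\frac{\norm{M_1v}}{\norm{M_1w}}
\le\log\bigl(1+\norm{M_1}\norm{M_1^{-1}}\norm{v-w}\bigr)
\le\frac2\alpha\,e^{2K\alpha\abs{\gamma_1}}\delta(v,w)^\alpha .
\]
Hence $\abs{\varphi(v)-\varphi(w)}=O(\delta(v,w)^\alpha)$. By \eqref{eq:contraction}, for all unit vectors $v,w$ and all $n$,
\begin{equation}\label{eq:alike}
\E\log\norm{M_nv}-\E\log\norm{M_nw}
=\sum_{i=0}^{n-1}\E\bigl[\varphi(M_iv)-\varphi(M_iw)\bigr]=O(1).
\end{equation}

\emph{Third step: from vectors to matrices.} Put $\ell_n=\E\log\norm{M_n}$. Averaging \eqref{eq:alike} over $w$ and using \eqref{eq:sphere}, we get $\E\log\norm{M_nv}=\log\norm v+\ell_n+O(1)$ for every $v\ne0$. Replace $v$ by $Bv$, with $B\in G$, and average over unit vectors $v$. This gives, uniformly in $B$ and $n$,
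\begin{equation}\label{eq:left}
\E\log\norm{M_nB}=\log\norm B+\ell_n+O(1).
\end{equation}
Taking for $B$ an independent copy of $M_k$ yields $\ell_{n+k}=\ell_n+\ell_k+O(1)$. So $\ell_{kn}/k=\ell_n+O(1)$, and letting $k\to\infty$ shows that $\ell_n=n\chi_1+O(1)$.

The transpose of $M_n$ has the law of the $n$-th step of the walk defined by $\check\mu$ and the dual representation $\gamma\mapsto\rho_\lambda(\gamma^{-1})^t$. This walk has the same exponents, and the dual representation is irreducible at $\lambda_0$. After shrinking $U$, we therefore also have \eqref{eq:left} with $BM_n$ in place of $M_nB$. The proposition follows by integrating first in $a$ and then in $b$.
\end{proof}

\subsection{From averages to individual elements}\label{sub:counting}

The following lemma is the central point of the proof. It involves neither matrices nor parameters.

\begin{lemma}\label{lem:counting}
Let $m:\Gamma\to\R$ satisfy $0\le m(\gamma)\le K\abs\gamma$ and
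\begin{equation}\label{eq:almost}
\abs*{\iint m(a\gamma b)\,d\mu^j(a)\,d\mu^k(b)-m(\gamma)}\le C
\end{equation}
for all $\gamma\in\Gamma$ and $j,k\ge0$. Then $m\le3C$.
\end{lemma}

\begin{proof}
Fix $\gamma$, and choose $s\ge1$ such that $p=\mu^s(\gamma)>0$. Let $h_1,\dots,h_n$ be independent with law $\mu^s$, and put
\[
X=m(h_n\cdots h_1),\qquad N=\#\{i:h_i=\gamma\}.
\]
Since $m(e)=0$, inequality \eqref{eq:almost} at $e$ gives $\E X\le C$. At $\gamma$, it gives $\E[X\mid h_i=\gamma]\ge m(\gamma)-C$ for every $i$. Multiply by $p$ and sum over $i$. As $X\ge0$ and $N\le n$, we obtain
\[
np\,(m(\gamma)-C)\le\E[NX]\le2np\,C+n\,\E\bigl[X\mathbf 1_{N>2np}\bigr].
\]
The variable $N$ is binomial with mean $np$, so $\Prob(N>2np)\le e^{-2np^2}$ by Hoeffding's inequality. Moreover $\E X^2=O(n^2)$ by \eqref{eq:L2}. By the Cauchy--Schwarz inequality, the last expectation tends to $0$. Dividing by $np$ and letting $n\to\infty$ gives $m(\gamma)\le3C$.
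\end{proof}

The probability $p$ may be very small, but it has cancelled from the final bound. This is what allows us to apply the bound to all powers of an element.

\subsection{The mean value property for spectral radii}\label{sub:conclusion}

\begin{proof}[Proof of \textup{(i)$\Rightarrow$(iii)}]
Let $\lambda_0\in\Lambda$. By Theorem~\ref{th:classical}(c), Proposition~\ref{prop:growth} applies at $\lambda_0$, and we may take $U$ to be a relatively compact coordinate ball. Fix a closed affine disk $\{\lambda_1+z\xi:\abs z\le1\}\subset U$. For a continuous function $u$ on $U$, put
\[
D(u)=\frac1{2\pi}\int_0^{2\pi}u(\lambda_1+e^{it}\xi)\,dt-u(\lambda_1),
\]
and define
\[
m(\gamma)=D\bigl(\lambda\mapsto\log\norm{\rho_\lambda(\gamma)}\bigr).
\]
We have $m\ge0$ by plurisubharmonicity, and $m(\gamma)\le K\abs\gamma$ by \eqref{eq:K}. Now apply $D$ to the estimate of Proposition~\ref{prop:growth}. Since $D(\chi_1)=0$ by (i), the result is \eqref{eq:almost} for some constant $C$. By Lemma~\ref{lem:counting}, the function $m$ is bounded on $\Gamma$.

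For any $\gamma$, the functions $\frac1k\log\norm{\rho_\lambda(\gamma^k)}$ lie between $0$ and $K\abs\gamma$ and converge pointwise to $\log r(\rho_\lambda(\gamma))$. By dominated convergence,
\[
D\bigl(\lambda\mapsto\log r(\rho_\lambda(\gamma))\bigr)=\lim_{k\to\infty}\frac{m(\gamma^k)}k=0 .
\]
The disk was arbitrary, so $\log r(\rho_\lambda(\gamma))$ is pluriharmonic on $U$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\subsection{One parameter is enough}\label{sub:one}

\begin{propo}
Theorem~\ref{th:main} remains true if $\rho_{\lambda_0}$ is assumed strongly irreducible and proximal for only one $\lambda_0\in\Lambda$.
\end{propo}

\begin{proof}
The proof of (iii)$\Rightarrow$(iv) used no assumption on the family, and (ii) is again statement (i) for $\check\mu$.

Assume (i). The function $\chi_1+\chi_2$ is plurisubharmonic, as the decreasing limit of $2^{-k}\E\log\norm{\wedge^2M_{2^k}}$. Thus $\chi_2-\chi_1=(\chi_1+\chi_2)-2\chi_1$ is plurisubharmonic and nonpositive. It is negative at $\lambda_0$, hence everywhere. By Burnside's theorem, there are elements of $\Gamma$ whose images under $\rho_{\lambda_0}$ form a basis of $\mathrm{End}(V)$. Their images under $\rho_\lambda$ form a basis outside a proper analytic subset $Y\subset\Lambda$, so $\rho_\lambda$ is irreducible for $\lambda\notin Y$.

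Proposition~\ref{prop:growth} therefore applies at every point of $\Lambda\setminus Y$, and Section~\ref{sub:conclusion} shows that each $\log r(\rho_\lambda(\gamma))$ is pluriharmonic there. A continuous function which is pluriharmonic outside a proper analytic subset is pluriharmonic \cite[Ch.~I, \S5]{Dem}. This proves (iii).

Assume (iv), and keep the notation of Section~\ref{sec:easy}. Lemma~\ref{lem:radius} at $\lambda_0$ gives $\mu^{2n}(\Pi)\to1$. Aoun and Sert \cite[Th.~1.2]{AS} proved that $\frac1n\log r(M_n)\to\chi_1$ in $L^1$ for any product of independent, identically distributed invertible matrices with a finite first moment, without assuming irreducibility. Hence $u_n\to\chi_1$ at every parameter, and (i) follows as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} R.~Aoun and C.~Sert, \emph{Law of large numbers for the spectral radius of random matrix products}, Amer. J. Math. \textbf{143} (2021), 995--1010.

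\bibitem{BQ} Y.~Benoist and J.-F.~Quint, \emph{Random walks on reductive groups}, Ergeb. Math. Grenzgeb. (3) \textbf{62}, Springer, 2016.

\bibitem{BBD} F.~Berteloot, F.~Bianchi and C.~Dupont, \emph{Dynamical stability and Lyapunov exponents for holomorphic endomorphisms of $\mathbb P^k$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018), 215--262.

\bibitem{BH} M.~Bj\"orklund and T.~Hartnick, \emph{Biharmonic functions on groups and limit theorems for quasimorphisms along random walks}, Geom. Topol. \textbf{15} (2011), 123--143.

\bibitem{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{DeM} L.~DeMarco, \emph{Dynamics of rational maps: a current on the bifurcation locus}, Math. Res. Lett. \textbf{8} (2001), 57--66.

\bibitem{DD} B.~Deroin and R.~Dujardin, \emph{Random walks, Kleinian groups, and bifurcation currents}, Invent. Math. \textbf{190} (2012), 57--118.

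\bibitem{Fur} H.~Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. \textbf{108} (1963), 377--428.

\bibitem{FKe} H.~Furstenberg and H.~Kesten, \emph{Products of random matrices}, Ann. Math. Statist. \textbf{31} (1960), 457--469.

\bibitem{Gui} Y.~Guivarc'h, \emph{Produits de matrices al\'eatoires et applications aux propri\'et\'es g\'eom\'etriques des sous-groupes du groupe lin\'eaire}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 483--512.

\bibitem{GR} Y.~Guivarc'h and A.~Raugi, \emph{Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence}, Z. Wahrsch. Verw. Gebiete \textbf{69} (1985), 187--242.

\bibitem{Kai} V.~A.~Kaimanovich, \emph{Double ergodicity of the Poisson boundary and applications to bounded cohomology}, Geom. Funct. Anal. \textbf{13} (2003), 852--861.

\bibitem{LP} \'E.~Le Page, \emph{Th\'eor\`emes limites pour les produits de matrices al\'eatoires}, in Probability measures on groups, Lecture Notes in Math. \textbf{928}, Springer, 1982, 258--303.

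\bibitem{MB} F.~Martin-Baillon, \emph{Lyapunov exponents and stability properties of higher rank representations}, arXiv:2011.00902, 2020.

\bibitem{Mat} P.~Mathieu, \emph{Differentiating the entropy of random walks on hyperbolic groups}, Ann. Probab. \textbf{43} (2015), 166--187.

\bibitem{Sul} D.~Sullivan, \emph{Quasiconformal homeomorphisms and dynamics II: Structural stability implies hyperbolicity for Kleinian groups}, Acta Math. \textbf{155} (1985), 243--260.

\end{thebibliography}

\end{document}
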